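\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem*{st}{Straightening Theorem}
\newtheorem*{mrmt}{Measurable Riemann Mapping Theorem}
\newtheorem*{ext}{Extension Theorem}
\newtheorem*{rick}{Rickman's Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}

\def\C{\mathbb{C}}
\def\Ch{\widehat{\mathbb{C}}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Straightening parabolic-like mappings\\ with a translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lomonaco's Straightening Theorem: a parabolic-like mapping of degree $2$ is hybrid equivalent to a rational map $P_A(z)=z+1/z+A$, which is unique up to conformal conjugacy when the filled Julia set is connected. The proof uses no external classes and no quasisymmetric boundary maps. The dynamics glued in is the translation $w\mapsto w+1$, and the gluing at the parabolic point is given by one explicit formula.
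\end{abstract}

\section{Introduction}

Douady and Hubbard \cite{DH} call a proper holomorphic map $f:U'\to U$ between discs \textit{polynomial-like} when $U'\subset\subset U$, and they show that such a map is hybrid equivalent to a polynomial. Very little is needed to produce the polynomial. One extends $f$ to a quasiregular map of the sphere with standard dynamics near infinity, in such a way that orbits cross the region of interpolation only once.

\textit{Parabolic-like mappings} were introduced by Lomonaco \cite{L} to treat the case where a parabolic basin takes the place of the basin of infinity. In degree $2$ the models form the family
$$Per_1(1)=\{[P_A]\;|\;P_A(z)=z+1/z+A,\ A\in\C\},$$
where brackets denote M\"obius conjugacy classes. The main theorem of \cite{L} says that every degree $2$ parabolic-like map can be straightened to a member of this family. The new difficulty is that the surgery has to reach the parabolic point, where the given map may have any number of petals.

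The proof in \cite{L} goes through external classes. It attaches a circle map to each parabolic-like map, using a tower of covering surfaces when the Julia set is disconnected, and it computes this map for every $P_A$. It then compares two parabolic circle maps quasisymmetrically along invariant arcs, and exchanges one for the other by Douady--Earle extensions between quasidiscs. The same scheme is followed in \cite{L2}. More direct surgeries have since been made for particular correspondences \cite[\S3.4]{BL}, and for pinched maps with controlled geometry at the pinching point \cite[\S5]{LLMM}, \cite[\S4]{LMM}; see also \cite{BLLM}. They glue in a parabolic Blaschke product or a petal of a parabolic polynomial, and they control the pinching point either with the invariant arcs of \cite{L} or with Warschawski's theorem on conformal maps of strips.

The aim of this paper is to bring the proof of the full theorem close to the polynomial-like one. It rests on two observations.
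\begin{itemize}
\item No model of the whole basin is needed. It is enough to glue in the translation $w\mapsto w+1$ on the complement of a half-strip. Fatou coordinates do this along the dividing arcs, and the single formula (\ref{L}) does it between them, whatever the number of petals.
\item The second critical point need not be built by hand. After lifting to a double cover of the sphere, the glued map becomes an embedding, and a quasiconformal embedding extends from any compact set to the sphere.
\end{itemize}
The result is a quadratic rational map with a fixed point of multiplier $1$, and every such map belongs to $Per_1(1)$. Connected and disconnected Julia sets are treated together, and nothing is assumed about $\partial U$.

The idea of matching Fatou coordinates along the dividing arcs comes from \cite{L}. Interpolation near a parabolic point is a familiar device in the local theory; compare \cite[\S3.2]{CT}. Our proof of uniqueness follows the plan of \cite{DH} and \cite{L}, with the external class replaced by a short computation. No result of \cite{L} is used. We do not reprove the further theorem of \cite{L} which prescribes an arbitrary external class, since straightening no longer depends on it.

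We first collect the classical tools and the definitions. We then construct the translation chart, perform the surgery, and prove uniqueness.

\section{Preliminaries}

Let $f(z)=z+az^{n+1}+\cdots$ with $a\neq0$, and put $u=-1/(naz^n)$. In this coordinate $f$ reads $u\mapsto u+1+o(1)$. The directions where $u>0$ are attracting, and those where $u<0$ are repelling. Following \cite{M}, an \textit{attracting petal} is an open set which $f$ maps univalently into itself, and which absorbs exactly the orbits converging to $0$ along one given attracting direction. A \textit{repelling petal} is an attracting petal for a univalent branch of $f^{-1}$ fixing $0$. We need the following facts \cite[\S10 and Lemma 16.2]{M}.
\begin{itemize}
\item If an orbit of $f$, or of its local inverse, tends to $0$ without hitting it, it does so along one of these directions, and nearby orbits do the same, uniformly. For large $C$, each component of $\{\re u>C\}$ is an attracting petal.
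\item A petal carries a univalent \textit{Fatou coordinate} $\phi$, with $\phi\circ f=\phi+1$, which identifies its space of orbits with $\C/\Z$. For a repelling petal, $\phi$ extends near $0$ to the sector $|\arg(-u)|<\pi/3$ around its direction, and there $\phi/u\to1$ as $z\to0$.
\item \textit{(Snail Lemma.)} Let $p$ be a fixed point of multiplier $\lambda\ne0$ of a holomorphic map $f$. If a path $\omega$ avoiding $p$ satisfies $f(\omega(t))=\omega(t+1)$ and tends to $p$ as $t\to+\infty$, then $|\lambda|<1$ or $\lambda=1$.
\end{itemize}

\begin{lemma}\label{petals}
Let $p$ be a parabolic fixed point of $f$ with multiplier $1$.
\begin{enumerate}
\item Let $\gamma:[0,1]\to\Ch$ be an arc with $\gamma(0)=p$, such that $f(\gamma(t))=\gamma(2t)$ and $\gamma(t)$ is not critical for $t\le1/2$. Then $\gamma(0,1]$ lies in a repelling petal.
\item Let $\psi$ be univalent on a right half-plane, with $f(\psi(w))=\psi(w+1)$ and $\psi(w)\to p$ as $w\to\infty$. Then the image of $\psi$ is an attracting petal.
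\end{enumerate}
\end{lemma}
\begin{proof}
(1) The branch of $f^{-1}$ fixing $p$ continues univalently to a neighbourhood $N$ of the arc. By connectedness, all its orbits on $\gamma(0,1]$ tend to $p$ along the same direction. The points whose orbits stay in $N$ and tend to $p$ along this direction form a petal.

(2) The map $\psi$ induces an injective holomorphic map from $\C/\Z$ to the cylinder of orbits of one attracting direction. Such a map is onto.
\end{proof}

Besides the basic properties of quasiconformal maps (removability of points, compactness, continuity up to the boundary of a disc; see \cite{LV}), we use three theorems. The standard complex structure is denoted by $\sigma_0$.

\begin{mrmt}[\cite{Ah}]
Every bounded almost complex structure on $\Ch$ equals $\varphi^*\sigma_0$ for some quasiconformal homeomorphism $\varphi$ of $\Ch$.
\end{mrmt}

\begin{ext}[{\cite[Theorem II.8.1]{LV}}]
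Let $\theta$ be a quasiconformal embedding of a domain $N\subset\Ch$ into $\Ch$, and let $X\subset N$ be compact. Then some quasiconformal homeomorphism of $\Ch$ agrees with $\theta$ on $X$.
\end{ext}

\begin{rick}[{\cite[Lemma 2, p.~303]{DH}}]
Let $\varphi$ and $\Phi$ be homeomorphisms of $\Ch$ which agree on a compact set $K\ne\Ch$. If $\varphi$ is quasiconformal and $\Phi$ is quasiconformal off $K$, then $\Phi$ is quasiconformal and $\bar\partial\Phi=\bar\partial\varphi$ a.e.\ on $K$.
\end{rick}

We also recall that a continuous, locally injective map which is injective on a compact set is injective on a neighbourhood of that set.

\section{Definitions and statement of\\ the Straightening Theorem}

The definitions below are those of \cite{L}, in degree $2$. A \textit{disc} is a domain in $\Ch$ conformally isomorphic to the unit disc.

\begin{defi}\label{def}\textbf{(Parabolic-like maps)}
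A \textit{parabolic-like map} of degree $2$ is a $4$-tuple $(f,U',U,\gamma)$ with the following properties.
\begin{itemize}
\item The sets $U$, $U'$ and $U\cup U'$ are discs, and $U'\not\subset U$. The map $f:U'\to U$ is proper, holomorphic and of degree $2$, and it has a parabolic fixed point $z_0$ of multiplier $1$.
\item The \textit{dividing arc} $\gamma:[-1,1]\to\overline U$ is a crosscut of $U$ with $\gamma(0)=z_0$. Its halves $\gamma_+=\gamma(0,1]$ and $\gamma_-=\gamma[-1,0)$ are $C^1$ arcs lying in repelling petals. We have $f(\gamma(t))=\gamma(2t)$ for $|t|<1/2$, and $\gamma(t)\notin U'$ for $|t|\ge1/2$.
\item The arc cuts $U$ into $\Omega,\Delta$ and $U'$ into $\Omega',\Delta'$, where $\Omega'\subset\Omega$ and $\Omega'\subset\subset U$. The map $f:\Delta'\to\Delta$ is an isomorphism, and $\Delta'$ contains an attracting petal of $z_0$.
\end{itemize}
The \textit{filled Julia set} $K_f$ consists of the points whose orbits stay in $\Omega'\cup\{z_0\}$.
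\end{defi}

As usual, a $C^1$ arc has nonzero derivative. The condition concerns $t\neq0$, because the functional equation makes $|\gamma(t)-z_0|$ comparable to a negative power of $|\log|t||$. A \textit{parabolic-like restriction} is a parabolic-like map obtained by shrinking the domains, and shortening the arc accordingly, without changing the degree or the filled Julia set.

\begin{defi}\textbf{(Hybrid equivalence)}
Parabolic-like maps $f$ and $\tilde f$ are \textit{hybrid equivalent} if they have restrictions $(f,V',V,\gamma)$ and $(\tilde f,\tilde V',\tilde V,\tilde\gamma)$ and there is a quasiconformal homeomorphism $\varphi:V\to\tilde V$ such that $\varphi(\gamma_\pm)=\tilde\gamma_\pm$, $\bar\partial\varphi=0$ a.e.\ on $K_f$, and $\varphi\circ f=\tilde f\circ\varphi$ on the part $\Omega'\cup\gamma$ of $V'$. Hybrid equivalence to $P_A$ means hybrid equivalence to a degree $2$ parabolic-like map obtained by restricting $P_A$.
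\end{defi}

We record some immediate consequences. Each point of $\Delta\cup\gamma(-1,1)$ has a noncritical preimage, so the critical value $v$ of $f$ lies in $\Omega$. Since $f(\Delta')=\Delta$ and the points of $\gamma_\pm$ eventually leave $U'$,
\begin{equation}\label{K}
K_f=\bigcap_{m\geq0}f^{-m}(\Omega\cup\{z_0\})=\bigcap_{m\geq0}f^{-m}(\overline{\Omega'}).
\end{equation}
Thus $K_f$ is compact and completely invariant. A hybrid equivalence respects the arcs and the critical values, so it matches the sets $\Omega\cup\{z_0\}$ of the two restrictions, and also the fibres over their points. By (\ref{K}) it maps $K_f$ onto $K_{\tilde f}$.

\begin{st}[Lomonaco]\
\begin{enumerate}
\item A parabolic-like map $f$ of degree $2$ is hybrid equivalent to $P_A$ for some $A\in\C$.
\item When $K_f$ is connected, the class $[P_A]\in Per_1(1)$ is determined by $f$.
\end{enumerate}
\end{st}

We obtain part 1 in Propositions \ref{rational} and \ref{restrict}, and part 2 in Proposition \ref{unique}.

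\section{The translation chart}

Fix a degree $2$ parabolic-like map $(f,U',U,\gamma)$, with $z_0=0$. We begin by moving away from $\partial U$. The set $\Omega\cup\gamma(-1,1)$ is homeomorphic to a closed half-plane, and $\overline{\Omega'}\cup\{v\}$ is a compact subset of it. So for $s<1$ close to $1$ we can join $\gamma(s)$ to $\gamma(-s)$ by an arc $\beta$ in $\Omega$ which goes around this compact set. We may take $\beta$ to be $C^1$, and we remain free to prescribe it near its ends.

From now on we replace $\gamma(t)$ by $\gamma(st)$, $|t|\le1$, and we write $\gamma'=\gamma[-1/2,1/2]$. Let $D\subset\Omega$ be the Jordan domain bounded by $\gamma\cup\beta$, and put
$$D'=f^{-1}(D),\qquad E=\Ch\setminus D.$$
Then $\overline{D'}=f^{-1}(\overline D)\subset\overline{\Omega'}$, and
\begin{equation}\label{D}
v\in D,\qquad\overline{\Omega'}\subset D\cup\gamma(-1,1),\qquad\overline{D'}\cap E=\gamma'.
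\end{equation}
Our model for the closed disc $E$ is
$$M=\C\setminus\{x+iy\;|\;x<0,\ |y|<1\},\qquad T(w)=w+1.$$
Note that $T(M)\subset M$.

\begin{prop}\label{chart}
For a suitable $\beta$, and after exchanging $\gamma_+$ and $\gamma_-$ if necessary, there is a homeomorphism $\Psi:E\to M\cup\{\infty\}$, quasiconformal in the interior, with the following properties.
\begin{enumerate}
\item It extends across $\partial E\setminus\{z_0\}$ as a local $C^1$ diffeomorphism. We have $\Psi(\gamma(\pm t))=\log_2t\pm i$ for $0<t\le1$, and $\Psi\circ f=T\circ\Psi$ in a neighbourhood of $\gamma'\setminus\{z_0\}$.
\item Let $g$ be the branch of $f^{-1}$ near $\gamma$ which fixes $z_0$, and let $G=\Psi\circ g\circ\Psi^{-1}$. For large $w\in M$ we have $G(w)=w-1$ in a sector around the negative axis, and $|G(w)|<|w|$ along some ray. In the coordinate $\log w$, the map $G$ tends to the identity in the $C^1$ sense as $w\to\infty$.
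\end{enumerate}
\end{prop}

Property 2 plays no part in the surgery. It serves only to check the shape of the domains in Proposition \ref{restrict}.

\begin{proof}
Choose a continuous branch of $\zeta=\xi+i\eta=\log u$ on $\Delta\cup\gamma_+\cup\gamma_-$, so that $\xi\to+\infty$ as $z\to0$. Along $\gamma_\pm$ the coordinate $\eta$ tends to an odd multiple $\eta_\pm$ of $\pi$, and near $0$ the set $\Delta$ is the region between these two curves. It contains an orbit converging along an attracting direction, so $\eta_+\neq\eta_-$. We name the arcs so that $\eta_+\geq\eta_-+2\pi$.

\medskip\noindent\textit{Along the dividing arcs.}
Let $\phi_\pm$ be Fatou coordinates of the petals containing $\gamma_\pm$. The curves $\tau\mapsto\phi_\pm(\gamma(\pm2^\tau))$ commute with translation by $1$, so they descend to embedded essential $C^1$ loops in $\C/\Z$. Add a constant to $\phi_+$ so that the first loop lies above the second. A compactly supported isotopy of the cylinder then carries them to the circles $\tau\mapsto\tau\pm i$. Lifting it, and adding integers to $\phi_\pm$, we get a $C^1$ diffeomorphism $\kappa$ of $\C$ which commutes with $T$, is the identity off a horizontal strip, and satisfies
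$$\kappa(\phi_\pm(\gamma(\pm t)))=\log_2t\pm i.$$
Set $\Psi=\kappa\circ\phi_\pm$ on thin disjoint neighbourhoods of $\gamma_\pm$.

\medskip\noindent\textit{At the parabolic point.}
Since $\phi_\pm/u\to1$, for $|\eta-\eta_\pm|<\pi/3$ and large $\xi$ we can write
$$\log\phi_\pm=\xi+i(\eta-\eta_\pm\pm\pi)+e_\pm(\zeta),$$
where $e_\pm$ is holomorphic and tends to $0$ as $\xi\to\infty$. By Cauchy's estimate, $e_\pm'\to0$ on $|\eta-\eta_\pm|\le1$. Take a smooth function $\ell$ with $\ell'>0$ and $\ell(\eta)=\eta-\eta_\pm\pm\pi$ for $|\eta-\eta_\pm|\le1$. Take smooth cut-off functions $\rho_\pm$, supported in $|\eta-\eta_\pm|<1$ and equal to $1$ for $|\eta-\eta_\pm|\le1/2$. Define
\begin{equation}\label{L}
L(\zeta)=\xi+i\ell(\eta)+\rho_+(\eta)e_+(\zeta)+\rho_-(\eta)e_-(\zeta)
\end{equation}
on the half-strip $\xi>\xi_0$, $\eta_--1<\eta<\eta_++1$. The half-strip is convex, the map $\xi+i\ell(\eta)$ is bi-Lipschitz on it, and the other two terms tend to $0$ together with their derivatives. So for large $\xi_0$ the map $L$ is an orientation preserving bi-Lipschitz embedding.

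For $|\eta-\eta_\pm|\le1/2$ we have $L=\log\phi_\pm$. Hence $L$ sends $\Delta$, near $0$, onto the region between the curves $\log\phi_\pm(\gamma_\pm)$, whose imaginary parts tend to $\pm\pi$. As $\phi_+(\gamma_+)$ lies above $\phi_-(\gamma_-)$, the exponential maps this region injectively onto the complement, near $\infty$, of the half-strip between $\phi_+(\gamma_+)$ and $\phi_-(\gamma_-)$.

Let $\Psi$ be $e^L$, followed by $\kappa$ in the left half-plane and by the identity in the right one. These two agree far out on the imaginary axis. We obtain a quasiconformal homeomorphism from a neighbourhood of $0$ in $E$ onto a neighbourhood of $\infty$ in $M\cup\{\infty\}$, which agrees with the previous definition near $\gamma_\pm$.

\medskip\noindent\textit{On the rest of $E$.}
The map $\Psi$ sends the $\Omega$-side of $\gamma_\pm$ into $|y|<1$. So we can choose $\beta$ to coincide near its ends with the preimage of the segment $[-i,i]$. Extend $\Psi$ to an orientation preserving $C^1$ diffeomorphism from a neighbourhood of $\beta$ to a neighbourhood of this segment, taking one arc onto the other.

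Now $\Psi$ is a bijection between the boundaries of $E$ and $M\cup\{\infty\}$, and it is a local homeomorphism between these closed discs at every boundary point. It is therefore a quasiconformal homeomorphism between collars of the two boundaries. Choose a Jordan curve inside the collar, parallel to $\partial E$, and apply the Extension Theorem to a closed annulus around it. Using the extension on the disc which this curve bounds in $E$, we get the required $\Psi$. Property 1 holds by construction.

\medskip\noindent\textit{Property 2.}
In the sector $|\arg(-w)|<1/4$, far out, the chart is $\kappa\circ\phi_\pm$, so $G=T^{-1}$. Outside any such sector, far out, the chart is $e^L$. In the coordinate $\zeta$ the map $g$ tends to the identity in the $C^1$ sense, and $DL-\mathrm{diag}(1,\ell'(\eta))\to0$. So $L\circ g\circ L^{-1}$ also tends to the identity in the $C^1$ sense. Finally, near the attracting direction $\eta=\eta_-+\pi$ we have $|\Psi|=|u|$. On that direction $u>0$ and $g$ reads $u\mapsto u-1+o(1)$, so $|G(w)|<|w|$.
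\end{proof}

\section{The Straightening Theorem}

\begin{prop}\label{surgery}
There is a quasiregular map $F:\Ch\to\Ch$ of degree $2$, locally injective at every point of $E$, such that
$$F=f\ \text{ near }\overline{D'}\setminus\{z_0\},\qquad F=\Psi^{-1}\circ T\circ\Psi\ \text{ near }E\setminus\{z_0\},\qquad F^{-1}(D)=D'.$$
\end{prop}
\begin{proof}
Let $X=\overline{D'}\cup E$, a connected compact set. Its two pieces meet along $\gamma'$, and the two formulas agree near $\gamma'\setminus\{z_0\}$. Near $z_0$, use the first on $D$ and the second on $E$. This gives a homeomorphism which is quasiconformal off $z_0$, hence quasiconformal. So the formulas define a quasiregular map $F_0$ on a neighbourhood of $X$, locally injective except at the critical point of $f$.

The point $v_*=\Psi^{-1}(1/2)$ lies outside $\overline D\cup F_0(E)$. Let $q$ be a quadratic rational map with critical values $v$ and $v_*$. We lift $F_0$ through $q$. Both $f:\overline{D'}\to\overline D$ and $q:q^{-1}(\overline D)\to\overline D$ are double covers branched only over $v$. Hence there is a homeomorphism $\theta:\overline{D'}\to q^{-1}(\overline D)$ with $q\circ\theta=f$. The closed disc $F_0(E)$ contains neither $v$ nor $v_*$, so $F_0|_E$ has a lift which agrees with $\theta$ at $z_0$, and therefore along $\gamma'$. This defines $\theta$ on $X$, with $q\circ\theta=F_0$.

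The map $\theta$ is injective on $\overline{D'}$ and on $E$. Suppose that $\theta(z)=\theta(z')$ with $z\in\overline{D'}$ and $z'\in E$. Then $F_0(z')\in\overline D\cap F_0(E)=\gamma$, so $z'\in\gamma'\subset\overline{D'}$, and so $z=z'$. Thus $\theta$ is injective on $X$.

Local branches of $q^{-1}$ continue $\theta$ across $\partial X$ as a local homeomorphism. It is therefore a quasiconformal embedding of a neighbourhood of $X$. By the Extension Theorem it agrees near $X$ with a quasiconformal homeomorphism $\Theta$ of $\Ch$. Put $F=q\circ\Theta$. Then $F=F_0$ near $X$, and $F^{-1}(D)=\Theta^{-1}(q^{-1}(D))=D'$.
\end{proof}

\begin{prop}\label{rational}
There are $A\in\C$ and a quasiconformal homeomorphism $\varphi$ of $\Ch$ such that $\varphi\circ F=P_A\circ\varphi$ and $\varphi(z_0)=\infty$. Moreover $\bar\partial\varphi=0$ a.e.\ on $K_f$, and $\varphi\circ\Psi^{-1}$ is conformal in the interior of $M$.
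\end{prop}
\begin{proof}
The set $E$ is forward invariant, and $F$ preserves the structure $\Psi^*\sigma_0$ on it. Pull this structure back to $\bigcup_mF^{-m}(E)$, and use $\sigma_0$ elsewhere. The map $F$ is holomorphic on $D'$ and sends everything else into $E$. So, before an orbit enters $E$, at most one of its steps is not holomorphic. The resulting structure $\sigma$ is therefore bounded and $F$-invariant. Since $F=f$ on $K_f$ and $K_f\cap E=\{z_0\}$, we have $\sigma=\sigma_0$ on $K_f$ outside a countable set.

Choose $\varphi$ with $\varphi^*\sigma_0=\sigma$. Then $P=\varphi\circ F\circ\varphi^{-1}$ is a quadratic rational map, and $p=\varphi(z_0)$ is a noncritical fixed point. It is not attracting, because the backward orbit $\varphi(\gamma(2^{-m}))$ converges to it. The Snail Lemma, applied to the path $t\mapsto\varphi(\Psi^{-1}(t))$, $t\geq0$, shows that its multiplier is $1$. Move $p$ to $\infty$ and its other preimage to $0$. Then $P(z)=z+A+c/z$ with $c\neq0$, and a rescaling makes $c=1$.
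\end{proof}

It remains to cut out domains which satisfy every condition of Definition \ref{def}.

\begin{prop}\label{restrict}
The map $\varphi$ restricts to a hybrid equivalence between $f$ and $P_A$.
\end{prop}
\begin{proof}
For large $R$ and small $\varepsilon>0$, put
$$W=\{w\in\operatorname{int}M\;|\;|w|>R\}\cup\{x+iy\;|\;x<0,\ 1<|y|<1+\varepsilon\},$$
$$V=D\cup\gamma(-1,1)\cup\Psi^{-1}(W).$$
The set $\Psi^{-1}(W)$ lies in $\Delta$, as close to $\gamma$ as we wish. So $V\subset U$ is a Jordan domain containing $v$ but not $v_*$, and $V'_f=f^{-1}(V)$ and $V'_F=F^{-1}(V)$ are discs covering it with degree $2$. We claim that
$$(f,\,V_f',\,V,\,\gamma)\qquad\text{and}\qquad(P_A,\,\varphi(V_F'),\,\varphi(V),\,\varphi\circ\gamma)$$
are parabolic-like.

\medskip\noindent\textit{The two sides of the arc.}
Let $\Omega_V'=V_f'\cap\Omega'$. Apart from $D'$, this set lies close to the second preimage of $\gamma$, which is a compact subset of $\overline{D'}\setminus\{z_0\}$. Hence $F=f$ on $\Omega_V'$. Counting preimages, we find
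$$V_f'=\Omega_V'\cup\gamma(-\tfrac12,\tfrac12)\cup\Psi^{-1}(G(W)),\qquad
V_F'=\Omega_V'\cup\gamma(-\tfrac12,\tfrac12)\cup\Psi^{-1}(T^{-1}(W)).$$
By (\ref{D}), $\Omega_V'\subset D$ and $\Omega_V'\subset\subset V$. In both cases the last piece is mapped bijectively onto $\Psi^{-1}(W)$. For $f$ it contains all points of $\Delta$ near $z_0$, hence an attracting petal. For $P_A$, the set $\varphi(\Psi^{-1}\{x>R\})$ is an attracting petal by Lemma \ref{petals}(2).

\medskip\noindent\textit{The union of domain and range.}
By Proposition \ref{chart}, both $G$ and $T^{-1}$ shift the two bands of $W$ into themselves. Both carry the arc $\{|w|=R\}\cap M$ to a graph $|w|=r(\arg w)$, with $r>R$ near the negative axis and $r<R$ somewhere. Hence, for $V'=V_f'$ and for $V'=V_F'$, we have $V'\not\subset V$. Moreover $V\cup V'$ is obtained from $V$ by replacing the circular arc with the graph of $\min(r,R)$, so it is a Jordan domain.

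\medskip\noindent\textit{The new dividing arc.}
Whenever $m+\log_2t>0$ we have
$$P_A^m\big(\varphi(\gamma(\pm t))\big)=\varphi\circ\Psi^{-1}(m+\log_2t\pm i).$$
The right-hand side is a regular real-analytic curve, and $P_A$ has no critical point on $\varphi(E)$. So the arcs $\varphi(\gamma_\pm)$ are regular and real-analytic. They lie in repelling petals by Lemma \ref{petals}(1).

\medskip
This proves the claim. Since $K_f\subset D\cup\{z_0\}\subset\Omega\cup\{z_0\}$, formula (\ref{K}) shows that the first map has filled Julia set $K_f$. Finally $F=f$ on $\Omega_V'\cup\gamma'$, so $\varphi:V\to\varphi(V)$ is a hybrid equivalence.
\end{proof}

\subsection{Unicity}

Let $\H$ be the upper half-plane and let $B(z)=z-1/z$. The only fixed point of $B$ is $\infty$, and its Julia set is $\R\cup\{\infty\}$. The second assertion of the next lemma is classical; we include the short proof.

\begin{lemma}\label{basin}
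Let $(P,V',V,\gamma)$ be a degree $2$ parabolic-like map obtained by restricting $P=P_A$, and let $K$ be its filled Julia set. Then $\Lambda=\Ch\setminus K$ is a completely invariant parabolic Fatou component. If $K$ is connected, $P|_\Lambda$ is conformally conjugate to $B|_\H$.
\end{lemma}
\begin{proof}
We have $V'=P^{-1}(V)$, so the compact set $K$ is completely invariant under $P$. It contains the parabolic point $z_0$, hence the whole Julia set. The set $Z=\Ch\setminus(\Omega\cup\{z_0\})$ is connected and misses $K$, so it lies in one Fatou component $\Lambda_0$. This is the immediate basin of the attracting petal in $\Delta'$. An immediate parabolic basin contains a critical point, so $\Lambda_0$ is completely invariant. By (\ref{K}), $\Lambda=\bigcup_mP^{-m}(Z)\subset\Lambda_0$. Conversely, every orbit in $\Lambda_0$ enters the petal. Thus $\Lambda=\Lambda_0$.

If $K$ is connected, $\Lambda$ is a disc. A Riemann map conjugates $P|_\Lambda$ to a proper degree $2$ self-map of $\H$ without fixed points. Put its Denjoy--Wolff point at $\infty$ and its other pole at $0$. It then has the form $az+b-c/z$ with $a,c>0$ and $b\in\R$, and its orbits $z_m$ tend to $\infty$.

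Now $\Lambda$ contains a petal on which $P$ is conjugate to $T$ on a right half-plane. By the Schwarz lemma, the hyperbolic distance from $z_m$ to $z_{m+1}$ tends to $0$, so that $|z_{m+1}-z_m|=o(\im z_m)$. This forces $a=1$. If $b\neq0$, then $z_{m+1}-z_m\to b$ and $z_m\sim bm$. The identity $\im z_{m+1}=(1+c|z_m|^{-2})\im z_m$ then shows that $\im z_m$ is bounded, a contradiction. So $b=0$, and a rescaling makes $c=1$.
\end{proof}

\begin{prop}\label{unique}
If $K_f$ is connected and $f$ is hybrid equivalent to both $P_1=P_{A_1}$ and $P_2=P_{A_2}$, then $P_1$ and $P_2$ are M\"obius conjugate.
\end{prop}
\begin{proof}
Let $K_j$ be the filled Julia sets and $\Lambda_j$ their complements, and let $\alpha_j:\Lambda_j\to\H$ be the conjugacies of Lemma \ref{basin}. Compose the two hybrid equivalences near $K_1$ and apply the Extension Theorem. We get a quasiconformal homeomorphism $\varphi$ of $\Ch$ with $\varphi(K_1)=K_2$ and $\bar\partial\varphi=0$ a.e.\ on $K_1$. It satisfies $\varphi\circ P_1=P_2\circ\varphi$ on an open set $N\supset K_1\setminus\{p\}$, where $p$ is the parabolic point. The quasiconformal self-map $\chi=\alpha_2\circ\varphi\circ\alpha_1^{-1}$ of $\H$ extends to a homeomorphism of $\overline\H$.

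We claim that $\chi$ is the identity on $\R\cup\{\infty\}$. Suppose that $\chi\circ B\neq B\circ\chi$ at some real point. Then the same holds on a half-disc around that point, and $\alpha_1^{-1}$ maps this half-disc outside $N$. So $\alpha_1^{-1}$ tends to $p$ along the diameter, and it is constant by the reflection principle, which is absurd. Thus $\chi$ commutes with $B$ on $\R\cup\{\infty\}$. It therefore fixes $\infty$ and preserves each finite set $B^{-m}(\infty)$. Being increasing, it fixes these sets pointwise. Their union is dense, and the claim follows.

The self-maps of $\H$ with a given bound on the dilatation which fix the boundary pointwise form a compact family, invariant under conjugation by automorphisms of $\H$. So $\chi$ moves points by a bounded hyperbolic distance. Equivalently, the conformal conjugacy $\psi=\alpha_2^{-1}\circ\alpha_1$ stays at bounded distance from $\varphi$ in the hyperbolic metric of $\Lambda_2$. Hyperbolic balls of fixed radius shrink to points as their centres approach $\partial\Lambda_2$. Hence
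$$\Phi=\begin{cases}\varphi&\text{on }K_1,\\ \psi&\text{on }\Lambda_1\end{cases}$$
is a continuous bijection of $\Ch$, and so a homeomorphism. By Rickman's Lemma it is quasiconformal with $\bar\partial\Phi=0$ a.e., so it is a M\"obius map. It conjugates $P_1$ to $P_2$ on $\Lambda_1$, and therefore everywhere.
\end{proof}

\end{document}
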